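# The Exact Covering Threshold for Restricted Sumsets in Abelian Groups of Odd Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma_k(A)$ be the set of sums of $k$ distinct elements of a subset $A$ of a finite abelian group $G$. For every group of odd order and all $4\le k\le m-4$, we decide whether every $m$-element subset satisfies $\Sigma_k(A)=G$. Nothing is assumed about the size of $|G|$, of $k$, or of the least prime divisor $p$ of $|G|$. The threshold is the larger of the Dias da Silva–Hamidoune bound and a bound coming from quotients of prime order. When $k=p$, it has a correction of at most one, governed by the Sylow $p$-subgroup and by twin primes. This removes the large-order hypotheses from the covering theorems of Han and Ren and makes their asymptotic threshold exact for $k\ge4$. We also obtain the corresponding exact lengths of MDS elliptic codes.

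## 1. Introduction

Let $G$ be an abelian group of odd order $N>1$, and let $p$ be the least prime divisor of $N$. For $A\subseteq G$, write $\Sigma_k(A)$ for the set of sums of $k$ distinct elements of $A$. We ask which cardinalities of $A$ guarantee $\Sigma_k(A)=G$. The least such cardinality is Bajnok's restricted $k$-critical number [2].

Dias da Silva and Hamidoune [7] settled the problem for prime order, and Roth and Lempel [16] settled its even-order counterpart. For odd composite order, Lev [15] studied $k=3$, and Girard, Griffiths and Hamidoune [9] asked for the limiting densities. Chen and Huang [4] and Goswami and Mistri [10] gave upper bounds.

The closest work is that of Han and Ren [11, Theorems 1.1, 1.3 and 1.4]. They proved covering in three situations:

- $N>605$, $|A|>N/3+1$ and $4\le k\le |A|-4$;
- $N\ge N_0(p)$, $|A|\ge N/p+p-1$ and $2p-2\le k\le |A|-2p+2$;
- $N\ge N_0(k,\varepsilon)$, $|A|\ge(\alpha_k(N)+\varepsilon)N$ and $3\le k\le 2p-3$.

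Here $\alpha_k(N)=\max_{d\mid N,\,d>1}\lceil (d-1)/k\rceil/d$, and the constants $N_0$ come from the arithmetic removal lemma.

We determine the threshold in the whole range $4\le k\le |A|-4$. For $d\ge2$, define $\tau_d$ and $r_d$ by
$$d-2=k(\tau_d-1)+r_d,\qquad 0\le r_d<k,$$
so that $\tau_d=\lceil (d-1)/k\rceil$. Let $P$ be the Sylow $p$-subgroup of $G$, and put

- $\delta=1$ if $k=p$ and either $N=p(p+2)$, or $|P|>p$ and $P$ has a cyclic subgroup of index $p$;
- $\delta=-1$ if $k=p$ and $P$ has no cyclic subgroup of index $p$;
- $\delta=0$ otherwise.

Finally, set
$$T_k(G)=\max\left\{\left\lfloor\frac{N-2}{k}\right\rfloor+k+\delta,\ \ \max_{q\mid N,\ q\text{ prime}}\left(\tau_q\frac Nq+r_q\right)\right\}.$$

**Theorem 1.1.** *Let $G$ be an abelian group of odd order $N$, let $k\ge4$, and let $2k\le m\le N$. Then $\Sigma_k(A)=G$ for every $m$-element set $A\subseteq G$ if and only if $m>T_k(G)$.*

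Taking complements in $A$ interchanges $k$ and $m-k$, so the theorem decides every case with $4\le k\le m-4$. The length $k=3$ is not treated here.

**Corollary 1.2.** *Let $G$ have odd order $N$, and let $A\subseteq G$.*

*(a) If $|A|>N/3+1$ and $4\le k\le|A|-4$, then $\Sigma_k(A)=G$, unless $(N,|A|,k)$ is $(19,8,4)$, $(23,9,4)$, $(23,9,5)$ or $(25,10,5)$. All four exceptions occur.*

*(b) If $|A|\ge N/p+p-1$ and $2p-2\le k\le|A|-2p+2$, then $\Sigma_k(A)=G$.*

*(c) If $|A|>\alpha_k(N)N+k$ and $4\le k\le|A|/2$, then $\Sigma_k(A)=G$.*

Chen, Hu and Ma [5] determined the greatest length of an MDS elliptic code when the curve is allowed to vary. For a fixed curve, Theorem 1.1 sharpens [11, Theorem 1.6].

**Theorem 1.3.** *Let $\mathcal E$ be an elliptic curve over a finite field whose group $G$ of rational points has odd order. For $4\le k\le n-4$ and $n\le|G|$, an $[n,k]$ MDS elliptic code on $\mathcal E$ exists if and only if $n\le T_{\min\{k,n-k\}}(G)$.*

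The proof is an induction on $N$. As in Károlyi [12] and in [11], we divide $A$ among the cosets of a subgroup and decide how many summands each coset supplies. The main step is to choose a maximal subgroup having cosets that are more than half full. Two summands then fill a coset, while maximality makes the relevant sumset in the quotient aperiodic. If no suitable subgroup exists, we work with a subgroup of order or index $p$. One input is Y. Wang's recent proof of a conjecture of Lev [18].

Section 2 lists the tools. Section 3 gives the extremal examples and sets up the induction. Section 4 treats dense cosets, and Sections 5 and 6 treat $k\ge p$ and $k<p$. Section 7 contains the coding application.

## 2. Preliminaries

Let $M$ be a multiset in an abelian group $Q$. Write $|M|$ for its number of terms, $M(C)$ for the number lying in $C$, and $\Sigma_j(M)$ for the set of sums of $j$ terms. Its *rows* are the sets $Y_i=\{x:M(x)>i\}$, and $y_i=|Y_i|$. Thus $Y_0$ is its support. For $L\le Q$, put
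$$\omega_j(M,L)=\sum_{C\in Q/L}\min\{j,M(C)\}-j.$$
We omit $M$ or $L$ when it is understood.

If every coset contains at most $c$ terms, where $c\ge j$, and $|M|\ge uc+w$ with integers $u,w\ge0$, then
$$\omega_j\ge(u-1)j+\min\{j,w\},\qquad \omega_j\ge j|M|/c-j. \tag{2.1}$$
Distinguishing whether some coset contains $j$ terms also gives
$$\omega_j\ge\min\{|M|-j,\ \omega_i\}\qquad(i\le j). \tag{2.2}$$

**Theorem 2.1.** *Let $n$ be prime, and let all sets below be non-empty subsets of $C_n$.*

*(a) (Cauchy–Davenport) $|B+B'|\ge\min\{n,|B|+|B'|-1\}$.*

*(b) ([1, Theorem 3.2]) If $0\le\lambda_1\le\dots\le\lambda_j$ and $|B_i|\ge i+\lambda_i$, then there are at least $\min\{n,1+\sum\lambda_i\}$ sums $b_1+\dots+b_j$ with distinct $b_i\in B_i$. In particular [7], $|\Sigma_j(B)|\ge\min\{n,j(|B|-j)+1\}$.*

*(c) If a multiset $M$ in $C_n$ has multiplicities at most $c$ and $c\le j\le|M|-c$, then $|\Sigma_j(M)|\ge\min\{n,|M|-c+1\}$.*

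For (c), deal the terms cyclically into $c$ sets of nearly equal size, as in [11, Lemma 2.5]. Choose some but not all elements of each set, and apply (a) and (b).

**Lemma 2.2.** *Let $Q$ have odd order, and let $S=\sum_i\Sigma_{j_i}(M_i)$ be a non-empty proper subset with stabilizer $L$. Let $W_i+1$ be the number of $L$-cosets meeting $\Sigma_{j_i}(M_i)$. Then*
$$\sum_iW_i\le[Q:L]-2.$$
*Moreover:*

*(a) $W_i\ge\omega_{j_i}(M_i,L)$.*

*(b) If $0<j_i<|M_i|$, then $W_i\ge\omega_1(M_i,L)$.*

*(c) Suppose that $L=0$ and $M_i$ is a set. Then $W_i\ge|M_i|$ if $2\le j_i\le|M_i|-2$, and $W_i\ge2|M_i|-4$ if $j_i=2$.*

*Proof.* The first inequality is Kneser's theorem [14]. Each summand has an aperiodic image in $Q/L$. The DeVos–Goddyn–Mohar theorem [6] says that an aperiodic $\Sigma_j(M)$ has at least $\omega_j(M,0)+1$ elements, which gives (a).

Part (b) follows from Diderrich's inequality for groups of odd order [8], [9, Section 5]:
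$$|\Sigma_j(M)|\ge|\operatorname{supp}M|\qquad(0<j<|M|). \tag{2.3}$$

For a set $B$ and $2\le j\le|B|-2$, one has $|\Sigma_j(B)|>|B|$ unless $B$ is a coset [17], [9, Theorem 1.1]. In that case $\Sigma_j(B)$ is periodic. Finally, in odd order, [18, Corollary 1.2] states that
$$\Sigma_2(B)=B+B\quad\text{or}\quad|\Sigma_2(B)|\ge2|B|-3. \tag{2.4}$$
Together with Kneser's theorem, these facts give (c). ∎

**Lemma 2.3.** *Let $Q$ have order $d$, with all prime divisors at least $p$. Let $B,B'\subseteq Q$ have at least two elements each and contain no coset of a non-trivial subgroup. If $B+B'$ is aperiodic and*
$$d/p<|B+B'|=|B|+|B'|-1<d-1,$$
*then $Q$ is cyclic.*

*Proof.* By Kemperman's theorem [13, Theorem 5.1], such a pair is elementary. This means that one set is a singleton, or the sum is a coset, or $|B|+|B'|$ is the order of a subgroup, or the sets are progressions with a common difference. The hypotheses leave only the last possibility. The difference has order greater than $d/p$, so it generates $Q$. ∎

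A *pattern* of length $k$ in a multiset $(a_x)$ is a family of integers $0\le k_x\le a_x$ with $\sum k_x=k$. We regard $k_x$ terms at $x$ as chosen. The *sum* of the pattern is $\sum k_xx$, and its *height* is $\sum k_x(a_x-k_x)$. It *splits* $x$ if $0<k_x<a_x$.

We use two ways of building patterns from smaller multisets.

- To *reserve a pair* at $x$ is to remove two terms at $x$, declaring one chosen and one unchosen. Restoring them raises the length by $1$ and the height by $a_x-1$.
- If the row $Y_0$ is deleted, then restoring it unchosen raises the height by the length.

**Lemma 2.4.** *Let $M$ be a multiset with largest multiplicity $a$ in a group $Q$ of odd order $n$.*

*(a) If some $g$ is not the sum of a pattern of length $2$ and height at least $\eta\ge1$, then $2|M|\le(n-1)\max\{a,\eta+1\}+\eta+3$.*

*(b) If $a=2$ and $|M|=k+l>n$ with $k,l\ge2$, then every element is the sum of a pattern of length $k$ and height at least $\min\{k,l,y_1\}-2$.*

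*Proof.* (a) Add the inequalities $a_x+a_{g-x}\le\max\{a,\eta+1\}$ for $x\ne g/2$ and $2a_{g/2}\le\eta+3$.

(b) By complementation assume $k\le l$. If $y_1\ge k$, then $\Sigma_{k-1}(Y_1)+Y_0=Q$ by (2.3), since $y_0+y_1>n$. These patterns split at least $k-2$ points.

If $y_1<k$, take a pattern splitting all of $Y_1$. Then $k$ points carry a chosen term and $l$ points carry an unchosen term. Since $k+l>n$, exchanging one chosen term for an unchosen one produces any sum. The height falls by at most two. ∎

## 3. Sharpness and first reductions

Call $k|A|-|G|$ the *excess* of $A\subseteq G$. Put $l=m-k$ and $E=km-N$. For $N=dh$ with $d>1$, put
$$E_d=k(\tau_dh+r_d)-N=h(k-2-r_d)+kr_d=k(k-2)+(h-k)(k-2-r_d). \tag{3.1}$$
Note that $r_d\le k-3$ exactly when $d\not\equiv0,1\pmod k$. Also, (3.1) gives
$$h<k\ \Longrightarrow\ \tau_dh+r_d\le\lfloor(N-2)/k\rfloor+k. \tag{3.2}$$

The examples with $\delta=1$ below are modelled on Bajnok's constructions in cyclic groups [3].

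**Proposition 3.1.** *If $k\ge4$ and $2k\le m\le\min\{N,T_k(G)\}$, then some $m$-element set has $\Sigma_k(A)\ne G$.*

*Proof.* It suffices to find a non-covering set of excess at least $E$.

Let $q\mid N$ be prime with $N/q\ge k$, and map $G$ onto $C_q$. Take the preimage of $\{0,\dots,\tau_q-1\}$ and $r_q$ elements above $\tau_q$. No $k$-sum lies above $q-1$, and the excess is $E_q$.

By (3.2) we may now assume $m\le\lfloor(N-2)/k\rfloor+k+\delta$, since $N/q<k$ forces $\delta\ge0$. Then $k^2\le N$ and $E\le k^2$, with $E\le k^2-2$ if $\delta\le0$.

If $G$ is cyclic and $\delta\le0$, an interval works. If $k=p$ and $N=p(p+2)$, take $(C_{p+2}\setminus\{0\})\times\{0,1\}\subseteq C_{p+2}\oplus C_p$, whose $p$-sums omit zero.

Next suppose that every prime divisor of $N$ is $0$ or $1$ modulo $k$. If a subgroup has prime index $q\equiv1\pmod k$, then a non-covering set in it remains non-covering, with the same excess, after adjoining the cosets $1,\dots,\tau_q$. For $k\ne p$, iterate this from an interval in $C_p$. For $k=p$, start from the following subset of $P$.

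- If $\delta=-1$, use the first construction with $q=p$.
- If $\delta=0$, use $P$ itself.
- If $\delta=1$, choose $H\le P$ of order $p$ with $P/H\cong C_d$, and use the preimage of $\{0,\dots,d/p\}$. At most two of its $p$-sums lie in $H$.

In the remaining cases some prime $q\mid N$ has $r_q\le k-3$, and $N$ is $p^2$ or has at least three prime factors, counted with multiplicity. We show that the first construction suffices. Since $E_q\equiv E\pmod k$, when $\delta=0$ it is enough to have $(N/q-k)(k-2-r_q)\ge k-1$.

If $N=p^2$, this follows from $p-k\ge r_p+2$. If $N$ has at least three prime factors and $k>p$, take $q=p$ and use $N/p\ge k^{4/3}>2k-2$. If instead $k\le p$, then $E_q\ge N/q\ge k^2\ge E$. ∎

For the converse, **fix a counterexample $A$ with $N$ least and then $m$ least.** Thus $4\le k\le l$ and $m>T_k(G)$. We shall prove in every case that $\Sigma_k(A)=G$. By Theorem 2.1, $N$ is composite. The hypothesis says that $E>E_q$ for all primes $q\mid N$, and that
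$$E\ge k^2-1\quad(k\ne p),\qquad E\ge k^2+k\delta\quad(k=p). \tag{3.3}$$

**Lemma 3.2.** *Let $N=dh$ with $d>1$ and $h\ge k$, and put $R_d=m-\tau_dh$.*

*(a) $R_d\ge r_d+1$.*

*(b) If $r_d=k-1$, then $kR_d=E+h$. If also $p\ge5$, $h>k$, and $K$ is a subgroup or quotient of $G$ of order $h$, then $\Sigma_k(B)=K$ whenever $B\subseteq K$ and $|B|\ge R_d$.*

*Proof.* (a) We need $E>E_d$, and may assume that $d$ is composite. If $r_d\ge k-2$, then $E_d\le k^2-2k<E$. Otherwise $E_d\le h(k-2)$. If the least prime $q$ of $d$ is less than $k$, then $E_q\ge hq(k-q)>h(k-2)$. If not, some prime $q\mid d$ has $r_q\le k-3$, and $E_q\ge hd/q\ge hk$.

(b) The identity follows from $k\tau_d=d-1$. If $h$ is prime, then $k\ne p$, and Theorem 2.1 applies. For composite $h$, we check the hypotheses of Theorem 1.1 in $K$.

By (3.1) and (3.3), $R_d$ exceeds each prime term of $T_k(K)$. By (3.3) it also exceeds the first term, unless the value of $\delta$ is larger for $K$ than for $G$. That requires $k$ to be the least prime of $h$, with $k>p$ or $h=p(p+2)$. Then $E>E_p\ge k^2$ or $E>E_{p+2}\ge k^2$, respectively, which suffices.

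It remains to check $R_d\ge2k$. For $k\le p$, use (3.3) and $h\ge p^2$, noting that $h\ge p^3$ if $\delta=-1$. For $k=p+u>p$, the bounds $E>E_p$, $d>k$ and $h/k>p-u$ give
$$R_d>pu+(p-2)+(p-u)\ge2k.\qquad∎$$

**Lemma 3.3.** *(a) Let $Q$ have odd order $n$, with $5\le n<N$. Let $M$ be a multiset in $Q$ with $y_0\ge(n+3)/2$ and $(n,|M|)\ne(9,6)$. Then $\Sigma_j(M)=Q$ for $2\le j\le|M|-2$.*

*(b) If $p\ge5$, then $m\le(N+3)/2$.*

*Proof.* For any group $Q$ of odd order $n$, if $j\ge4$ and $b\ge\max\{2j,(n+3)/2\}$, then $b>T_j(Q)$. Indeed, $j(b-j)\ge2b>n$. The prime terms are handled by (3.2), by $\tau_q+1\le q/2$ for $q\ge5$, and by $n/3+1<b$. Part (b) now follows from the minimality of $m$.

For (a), take $B\subseteq Y_0$ of size $(n+3)/2$. By fixing the choice of the other terms, it suffices to treat $\Sigma_i(B)$ with $2\le i\le|B|-2$, and we can avoid $(n,i)=(9,3)$. By complementation assume $i\le|B|/2$. The case $i=2$ is the pigeonhole principle, and $i\ge4$ follows by induction.

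If $g\notin\Sigma_3(B)$, then $|B\cap(g-b-B)|\le3$ for every $b\in B$, so $B\cup(g-b-B)=Q$. Thus $C=Q\setminus B$ satisfies $(C+C)\cap(g-B)=\varnothing$. It follows that $|C+C|=|C|$, so $C$ is a coset. Then $(n-3)/2$ divides $n$, and $n\ge9$ leaves only $n=9$. ∎

For a non-trivial proper subgroup $K$ of order $h$, the *fibres* are $A_x=A\cap x$, $x\in G/K$. We put $a_x=|A_x|$, and call a fibre *full* if $a_x=h$. A pattern in $(a_x)$ is *good* if $\sum_x\Sigma_{k_x}(A_x)$ is a whole coset. It suffices to show that each element of $G/K$ is the sum of a good pattern of length $k$.

By Theorem 2.1, (2.3) and Lemma 3.3, each of the following conditions makes a pattern good.

- **(G1)** $h$ is prime and the height is at least $h-1$.
- **(G2)** A full fibre is split, or two fibres of total size greater than $h$ are split.
- **(G3)** Some $x$ has $a_x\ge(h+3)/2$, $2\le k_x\le a_x-2$ and $(h,a_x)\ne(9,6)$.

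## 4. Subgroups with dense cosets

In this section $p\ge5$. For a non-trivial subgroup of order $h$, call a fibre *medium* if its size is $(h+1)/2$ or $(h+3)/2$, and *large* if it is bigger. The subgroup is *dense* if it has a large fibre or two medium fibres. Otherwise it is *sparse*, and deleting at most two elements of $A$ leaves all its fibres of size at most $(h-1)/2$. By Lemma 3.3, $G$ is sparse.

Let $K$ be a maximal dense subgroup. Put $h=|K|$, $Q=G/K$ and $d=|Q|$.

The *standard reserve* takes two pairs from the largest fibre if it is large, and otherwise one pair from each of the two largest fibres. All resulting patterns are good. The remaining multiset $a'$ has the same support as $a$.

**Lemma 4.1.** *Let $k\le h+2$. Suppose that a multiset $M\le a$ satisfies*
$$M(x)\ge\min\Big\{k-2,\frac{k-2}{2k-2}a_x\Big\}\ \text{ for all }x,\qquad\text{or}\qquad M(x)\ge\min\{k-2,a'_x\}\ \text{ for all }x.$$
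*Then every proper subset of $Q$ containing a translate of $\Sigma_{k-2}(M)$ is aperiodic.*

*Proof.* Otherwise $\Sigma_{k-2}(M)+L\ne Q$ for some non-trivial subgroup $L$. By Lemma 2.2 there is a subgroup $K'\supsetneq K$, of order $h'$ and index $d'>1$, with $\omega_{k-2}(M,K'/K)\le d'-2$. It is sparse, and $h'\ge5h\ge4k-3$.

Let $\tau,r,R$ refer to $d'$. Since $2\tau(k-2)\ge k\tau+k-4$, a contradiction follows from
$$\sum_C\min\{k-2,M(C)\}\ge2\tau(k-2)+\max\{0,r-k+3\}. \tag{4.1}$$
Let $i$ cosets have $M(C)\ge k-2$. If $i>2\tau$, then (4.1) is clear. Otherwise the other cosets contain $\nu\ge(2\tau-i)(2k-2)+R-1$ elements of $A$.

Under the first hypothesis they contain at least $\nu(k-2)/(2k-2)$ terms of $M$. Under the second they contain at least $\nu-4$ terms, and at least one if $\nu>0$. Lemma 3.2 gives $R\ge r+1$, and $R\ge k+3$ when $r=k-1$. In either case (4.1) follows. ∎

In the next two proofs, $\tau,r,R$ refer to $d$. For non-empty $X_1,X_2\subseteq Q$, we use the sumset $X_1+X_2+\Sigma_{k-2}(M)$ with $M(x)=\min\{a_x,k-2\}$. If it is proper, Lemmas 4.1 and 2.2 give
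$$|X_1|+|X_2|+\sum_x\min\{a_x,k-2\}\le d+k-2=k\tau+r. \tag{4.2}$$

**Proposition 4.2.** *If $h\ge2k-1$, then $\Sigma_k(A)=G$.*

*Proof.* Put each large fibre in both $X_1$ and $X_2$, and each medium fibre in exactly one, keeping both sets non-empty. Large fibres have at least $k+2$ elements and medium fibres at least $k$. Hence all resulting patterns are good, and (4.2) holds.

Let there be $\tau-j$ large fibres, where $j\ge0$ by (4.2). Among the other fibres, let $i$ have at least $k-2$ elements, and let $z$ be medium. Let $\nu$ count the elements in fibres smaller than $k-2$. Then
$$i(k-2)+z+\nu\le jk+r,\qquad 2z+\nu\ge(2j-i)\frac{h-1}2+j+R. \tag{4.3}$$

Suppose that $u=2j-i\ge0$. The second inequality gives
$$i(k-2)+z+\nu\ge jk+R+j(k-3)-z.$$
Since $z\le2j$, this contradicts the first unless $k=4$ and $z>j$. In that case $u<j$, $r\in\{1,3\}$, and $R\ge2r$ by Lemma 3.2. So $2(z+\nu)\ge3u+j+R>4u+2r$, again contradicting (4.3).

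Thus $i>2j$, and (4.3) forces $i=2j+1$ and $z+\nu\le r-k+2\le1$. In particular a large fibre exists. If $x$ is large and $y$ is one of the $i$ fibres, counting the elements in all other fibres gives
$$a_x+a_y\ge h+R-2z-\nu\ge h+k-1.$$
Here we used $R\ge k+1$ when $r=k-1$.

Now let $X_1$ consist of the large fibres, and $X_2$ of these and the $i$ others. The patterns remain good: if $y$ is used but not split, then $a_y=k-1$ and every large fibre is full. So (4.2) gives $i+\nu\le r-k+2$. Hence $i=1$, $j=\nu=0$ and $r=k-1$.

The single remaining fibre $y$ has $a_y\ge R>k$. Put it in $X_1$ as well. A pattern concentrated at $y$ is good by Lemma 3.2(b), and any other pattern using $y$ is good by (G2). The left side of (4.2) is now $k\tau+k$, a contradiction. ∎

**Proposition 4.3.** *If $h=p\ge k+2$, then $\Sigma_k(A)=G$.*

*Proof.* We may assume $p\le2k-3$, so $k\ge5$. We have $m\ge2d+1$, $\tau\ge2$ and $r\ne k-2$. Fix $g\in Q$ which is not the sum of a good pattern, and let $x_0$ be the unique solution of $kx_0=g$.

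Put $\xi=1$ if $a_{x_0}=k+1$, and $\xi=0$ otherwise. Place each fibre of size $k$, and also $x_0$ if $\xi=1$, in exactly one of $X_1,X_2$. Place all other fibres of size greater than $k$ in both.

Suppose that both sets can be made non-empty. Every resulting pattern with sum $g$ would be good, since $k_x=k$ forces $x=x_0$. So (4.2) holds. Let $\tau-j$ fibres lie in both sets, and let $i$ of the others have at least $k-1$ elements. Comparing (4.2) with $m=\tau h+R$ gives
$$i(k-2)+\xi\le jk+r,\qquad i+\xi\ge j(h-k)+R-r.$$
If $r=k-1$, then $R\ge k+2$, so $i\ge2j+2$, which is impossible. Hence $r\le k-3$ and $i\le2j$. This forces $\xi=1$, $i=2j>0$, $h=k+2$ and $R=r+1$. Now $m\ge2d+1$ reads $\tau(k-2)+r\le2k-4$, so $r=0$. This contradicts the first inequality.

Otherwise at most one fibre exceeds $k-1$, and it has at most $k+1$ elements. Then $a'$ has at least $2d-3$ terms, with multiplicities at most $k-1$. Since $d\ge k+2$ and $k\ge5$,
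$$\omega_{k-2}(a',0)\ge2d-k-1-\Big\lfloor\frac{2d-3}{k-1}\Big\rfloor\ge d-1.$$
Lemmas 4.1 and 2.2 give $\Sigma_{k-2}(a')=Q$. ∎

For small $h$ we need a second construction. Let $(h+3)/2\le\kappa\le\min\{k,h\}$, and put
$$\mu=\sum_x\min\{a_x,\kappa\},\qquad X=\{x:a_x\ge\kappa-1\}.$$

- If $|X|\ge2$, let $U=\Sigma_2(X)$ and $M(x)=\min\{a_x,\kappa\}-2\cdot1_X(x)$.
- If $|X|\le1$, let $U$ consist of the sum of the two chosen terms of the standard reserve, and let $M(x)=\min\{a'_x,\kappa-2\}$.

In either case every element of $U+\Sigma_{k-2}(M)$ is the sum of a good pattern. The multiset $M$ has the support of $a$ and multiplicities at most $\kappa-2$. If $U$ is aperiodic, Lemma 2.2(c) gives
$$|U|-1+|M|\ge\mu-4. \tag{4.4}$$
For $\kappa=\min\{k,h\}$, the multiset $M$ satisfies one of the two conditions of Lemma 4.1. This proves the following.

**Lemma 4.4.** *If $k-2\le h\le2k-3$ and $\sum_x\min\{a_x,k\}\ge d+k+1$, then $\Sigma_k(A)=G$.*

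**Proposition 4.5.** *Let $k\ge p$ and $h\le2k-3$. If $h$ is prime, assume that $d$ is a composite multiple of $p$ and that some fibre has at least four elements. Then $\Sigma_k(A)=G$.*

*Proof.* We have $m\ge hd/p+p-1$.

*Case 1: $h$ is composite.* Then $k\ge2p+2$. Suppose that $\Sigma_{k-2}(a')\ne Q$. Let its stabilizer be $K'/K$, where $K'$ has order $h'\ge p^2$ and index $d'$. Since $l-2\ge d'$, Lemma 2.2 and (2.2) give $\omega_j(a')\le d'-2$ for all $j\le2p$.

Now $|a'|\ge h'd'/p$. So (2.1) contradicts this with $j=2p$ if $d'>2p+1$, and with $j=d'-1$ if $p<d'\le2p+1$.

If $d'=p$, at least $p-1$ terms of $a'$ lie outside any given coset. For $K'\ne K$, this follows from sparseness. For $K'=K$, either that coset contains the whole reserve and we use $m-h\ge p-1$, or a reserved fibre retaining at least $(h-3)/2$ terms lies outside it. Thus $\omega_{p-1}\ge p-1$, a contradiction.

From now on $h$ is prime, so $d\ge p^2$.

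*Case 2: $h>p$ and $k\le h+1$.* Take $\kappa=\min\{k,h\}$. If $k>p$, then $\mu\ge\kappa d/p+p-1\ge d+k+1$. If $k=p$, then $\tau_h=2$ and $m>2d$, so $\mu>2pd/(2p-3)>d+p+1$. Lemma 4.4 applies in both cases.

*Case 3: $k\ge\max\{h+2,p+3\}$.* Reserve $s=1$ pair in a full fibre if there is one, and otherwise make the standard reserve, with $s=2$. The remainder $M$ has multiplicities at most $c=h+1-s$, and $|M|>5c$.

Deal it into sets $B_1,\dots,B_c$ of nearly equal size, with $|B_1|\ge6$. Choose $0<j_i<|B_i|$ with $j_1=2$ and $\sum j_i=k-s$. This is possible because $k-s\ge c+1$ and $l-s\ge|M|/2\ge|B_1|+c-3$.

Suppose that $\sum_i\Sigma_{j_i}(B_i)\ne Q$. Since $|M|-c+|B_1|-3\ge m-h\ge d-1$, Lemma 2.2 shows that its stabilizer $L$ is non-trivial. Let $L$ have order $e$ and index $d'$.

At most $d'+h-2$ of the sets $B_i\cap C$, $C\in Q/L$, are non-empty, whereas $|M|\ge ehd'/p\ge e(d'+h)/2$. So two of them have more than $e/2$ elements. Set aside $(e+1)/2$ terms from each; choosing one from each gives a whole $L$-coset. It remains to cover $Q/L$ with $k-s-2\ge p-1$ terms of the remaining multiset $M'$. At least $l-e-1\ge d'$ terms will be unchosen.

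If this fails, Lemma 2.2 and (2.2) give a sparse subgroup, of index $d''\ge p$ and order $pf$ with $f\ge e\ge5$, for which $\omega_{p-1}(M')\le d''-2$. Let $i$ cosets contain at least $p-1$ terms of $M'$. The other cosets then contain fewer than
$$\Delta=d''-1-(i-1)(p-1)$$
terms. In particular $\Delta\ge2$, since $\Delta$ is even. On the other hand, at most $f+5$ elements of $A$ have been removed, so these cosets contain at least
$$(d''-1-ip/2)f+i/2-3$$
terms. For $i\ge2$ this is at least $5(\Delta-1)-2$. For $i=1$ it is at least $(5d''-15)/2$, and for $i=0$ at least $5d''-8$. Each bound is at least $\Delta$, a contradiction.

*Case 4: $h=p$ and $k\le p+2$.* Use the construction above with $\kappa=p$ if $k>p$, and $\kappa=p-1$ if $k=p$. Put $j=\kappa-3$, $Y=\operatorname{supp}M$ and $M_0=M-1_Y$. Unless $k=p=5$ and $|X|\ge2$, we have
$$M=a'\qquad\text{or}\qquad a_x\le1+3M_0(x)\ \text{ for all }x. \tag{4.5}$$
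In the excluded case, the fibre of size at least four gives $|M_0|\ge1=k-4$. Otherwise, if $|M_0|<k-4$, then (4.5) gives $|Y|\ge d-2p+4\ge(d+3)/2$, and Lemma 3.3 finishes the proof.

So assume $|M_0|\ge k-4$. If $k=p+2$, declare one term of $M_0$ chosen and remove it. We may suppose that
$$S=U+\Sigma_2(Y)+\Sigma_j(M_0)\ne Q.$$

We claim that $S$ is aperiodic. Suppose its stabilizer has order $e\ge p$ and index $d'\ge p$. Put $c=(pe-1)/2$ and $\lambda=(j+2)/c\le\min\{1/3,2/e\}$. For a coset $C$, define
$$f(C)=\begin{cases}\min\{a(C),c\}&\text{if }M_0(C)\ge j,\\ \min\{a(C),|Y\cap C|+3M_0(C)\}&\text{otherwise.}\end{cases}$$
Then
$$\min\{2,|Y\cap C|\}+\min\{j,M_0(C)\}\ge\lambda f(C),$$
where we use $a(C)\le p$ when $|Y\cap C|=1$.

Sparseness and (4.5) give $\sum f(C)\ge m-7\ge d-3$ if $k>p$, and $\sum f(C)\ge m-6\ge d$ if $k=p\ge7$. Since $\lambda d>2(j+2)d'/p$, in both cases $\lambda\sum f(C)>d'+j$. Hence $\omega_2(Y)+\omega_j(M_0)\ge d'-1$, contrary to Lemma 2.2.

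Now let $k=p=5$. If $|X|\le2$, then $|Y|\ge(d-1)/2$, and (2.1) gives $\omega_2(Y)\ge d'-1$. If $|X|\ge3$, then $M_0$ is a set meeting $X$, so $U$ and $M_0$ together contribute at least $\omega_1(X\cup M_0)$ in Lemma 2.2. The preceding count applies with $X\cup M_0=\{x:a_x\ge2\}$ in place of $M_0$, and then $\sum f(C)\ge m-2$. This proves the claim.

Lemma 2.2 and (4.4) now give
$$\mu+|Y|-k-4\le d-2. \tag{4.6}$$
For $k>p$ this is impossible, because $\mu=m$ and $|Y|\ge6$.

Let $k=p$. By Lemma 4.4 we may assume $m\in\{d+p-1,d+p\}$. Since $p^2\mid N$, this forces $\delta=-1$, so $Q$ is not cyclic. If $z$ fibres are full, then $\mu=m-z$, and (4.6) shows that at most three other fibres are non-empty. Thus $d/p-1\le z\le d/p+1$.

Consider the rows of $a$. Let $u\le p-2$ be least with $y_u>y_{u+1}$, or put $u=0$ if all $p$ rows are equal. Set
$$S'=\Sigma_2(Y_u)+\sum_{0\le i<p,\ i\ne u,u+1}Y_i.$$
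Every corresponding pattern splits a full fibre. This is clear if $Y_{p-1}$ is used. If $u=p-2$, all partly filled fibres have size $p-1$, and the residue of $m$ modulo $p$ shows that there is only one.

So we may suppose $S'\ne Q$. If its stabilizer has order $e>1$ and index $d'$, sparseness allows at most $(e-1)/2$ full fibres per coset. Since $2z/(e-1)\ge2d'/p$, (2.1) gives $\sum W_i\ge2d'-p\ge d'$, which is impossible.

Thus $S'$ is aperiodic, and
$$\sum W_i\ge m-p-2+y_u-y_{u+1}\ge d-2,$$
because equal rows force $m=d+p$. Equality must hold. Two of the single rows, with positive indices, therefore satisfy $|B+B'|=|B|+|B'|-1$. Neither contains a coset of order $e>1$: that would give at least $(e-3)p+6$ elements of $A$ in a coset of a sparse subgroup of order $ep$. Lemma 2.3 makes $Q$ cyclic, a contradiction. ∎

## 5. Lengths at least the least prime

Let $k\ge p$. Fix a subgroup $K_0$ of index $p$, put $t=N/p$, and take fibres over $G/K_0\cong C_p$. Write $m=p+t-1+\varepsilon$, so that $\varepsilon\ge0$ and
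$$kl=N+(k-p)(l-p)+p(\varepsilon-1). \tag{5.1}$$

- If $k>p$, then $\varepsilon\ge1$ or $(k-p)(l-p)\ge p-1$.
- If $k=p$, then $\varepsilon\ge1+\delta$ and $l>p$. If also $\varepsilon=0$, then $p^2\mid t$ and $l-p\ge p-1$.

For a pattern, let $\psi$ be the sum of $a_x-1$ over the split fibres, increased by one if some fibre has $2\le k_x\le a_x-2$. This is at most the height.

**Lemma 5.1.** *Every element of $C_p$ is the sum of a pattern of length $k$ with $\psi\ge t-1$, unless $k=p$ and one of the following holds:*

*(E1) all $p$ fibres have at least two elements;*

*(E2) one fibre is empty and the others have at least three elements;*

*(E3) exactly two fibres are non-empty.*

*Proof.* Exclude these exceptions. We remove rows while maintaining an integer $n$, initially $p$. The letters $k,l,m,t,y_i$ denote current values, and we keep
$$m=n+t-1+\varepsilon,\qquad y_0\le n\le t,\qquad \max a_x\le t.$$
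The current aim is to find $n$ different sums of patterns that split a fibre and have $\psi\ge t-1$.

While $n\ge2$ and $y_0+y_1\le n+1$, remove $Y_0$ and allot one summand to it. Here $y_0\ge2$, since $m>t$. Replace $(n,t)$ by $(n-y_0+1,t-1)$. Restoring the row raises $\psi$ by at least one and, by Cauchy–Davenport, supplies the $y_0-1$ further sums required.

There is one modification. If the first row removed has at least four elements, allot two summands to it. By Theorem 2.1(b), we may then fall short of the final aim by one sum.

The numbers $\alpha=k-n$ and $\beta=l-n$ never decrease, and $\alpha$ increases if the first row removed has at least three elements. So, unless $k=p$ and no row was removed, we end with
$$\alpha,\beta\ge1,\qquad\text{and}\qquad\varepsilon\ge1\ \text{ or }\ \alpha\beta\ge p-1. \tag{5.2}$$
If we reach $n=1$, the single fibre is split and the aim is met. Otherwise $y_0+y_1\ge n+2$. Let $D$ be the set of fibres of size two.

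*Case 1: $|D|\le n-y_0$.* Reserve a pair in every fibre of size at least three. The support is unchanged, and all resulting patterns have $\psi\ge m-y_0-|D|\ge t-1$.

At least one chosen and one unchosen term remain, and at least two of each if $y_0<n$. This follows from (5.2), or from the exclusion of (E1) and (E2). If $y_0=n$, we obtain $n$ sums by (2.3). Otherwise $y_0\ge3$, and Theorem 2.1(b) gives $\min\{p,2y_0-3\}$ sums.

This is enough unless $2y_0=n+2$, when it is short by one. Then $n$ is even, so a row of size at least four was removed, and the shortfall is allowed.

*Case 2: $|D|>n-y_0$.* Suppose first that $\varepsilon=0$ and all fibres have size at most three. Then $m\le3p$, so (5.2) holds. Reserve a pair in every fibre of size at least two. What remains is a set with at least $\alpha$ chosen and $\beta$ unchosen terms, and Theorem 2.1(b) applies.

Otherwise take a pattern splitting every fibre of size at least two. If $\varepsilon=0$, also give one fibre $x^*$ at least two chosen and two unchosen terms. This is possible by (5.2) or the exclusion of (E1). These requirements guarantee $\psi\ge t+n-y_0$.

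Let $F$ consist of $D$, together with $x^*$ if it has size four. Losing or gaining a chosen term in a fibre of $F$ lowers our bound for $\psi$ by at most one. Partition the other non-empty fibres into sets $F_-$ and $F_+$, whose members can respectively lose and gain a chosen term at no cost.

If $y_0<n$, move one summand from $F\cup F_-$ to $F\cup F_+$. This costs at most two and gives at least $\min\{p,y_0+|F|-1\}\ge n$ sums.

If $y_0=n$, some non-empty fibre lies outside $F$. Indeed, $m-2n=\alpha+\beta$ is positive, and is at least three when $\varepsilon=0$. By symmetry suppose $F_-\ne\varnothing$. Moves from $F_-$ to the disjoint set $F\cup F_+$ cost at most one and give $n-1$ sums different from the original sum. ∎

**Proposition 5.2.** *If $k\ge p$, and either $t$ is prime or $p\ge5$, then $\Sigma_k(A)=G$.*

*Proof.* When $t$ is composite, we may assume the following.

(†) For every non-trivial $L\le K_0$, deleting at most one element of $A$ leaves at most $(|L|+1)/2$ elements in each $L$-coset.

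Indeed, a subgroup violating (†) is dense and has a fibre of size at least four. Proposition 4.2 or 4.5 then applies to a maximal dense subgroup containing it.

Call a pattern *simple* if it has length $p$, all $k_x\le2$, and $\sum k_xa_x\ge m$. We claim that patterns with $\psi\ge t-1$ are good, and so are simple patterns of height at least $t-1$. For prime $t$ this is (G1).

For composite $t$, suppose that $\sum\Sigma_{k_x}(A_x)$ has a stabilizer of order $h>1$ and index $d>1$ in $K_0$. For the first kind of pattern, let $w_x$ indicate the split fibres. For a simple pattern, let $w_x=k_x$. After the deletion in (†), we have $\sum w_x(a_x-1)\ge t-3$ and $\sum w_x\le p\le d$. Hence Lemma 2.2 and (2.1) give
$$\sum W_x\ge\sum w_x\Big(\frac{2a_x}{h+1}-1\Big)\ge\frac{2t-6-p(h-1)}{h+1}\ge d-1,$$
which is impossible. So a proper sumset of either kind is aperiodic, and Lemma 2.2(b),(c) proves the claim.

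It remains to treat the exceptions in Lemma 5.1, where $k=p\ge5$.

*(E3).* By (†), $t$ is prime, so $m\ge p+t$ and both fibres have at least $p$ elements. The patterns $(i,p-i)$, $0<i<p$, are good and give all non-zero sums. Taking all summands from the larger fibre gives sum zero and height at least $p(\lceil m/2\rceil-p)$. This is at least $t-1$ if $t\ge p+4$. It is also enough if $t=p+2$, since then $m\ge2p+3$. The case $t=p$ is impossible because $m>2p$.

*(E2).* Let $x_0$ be the empty fibre. One summand from each other fibre, together with one further summand, gives every non-zero sum by a good pattern.

For zero, let $x$ be a smallest non-empty fibre. Choose distinct $x',x''\notin\{x_0,x\}$ with $x'+x''=x_0+x$. Take no summand at $x$, two at each of $x',x''$, and one in every other non-empty fibre. This pattern is simple, with height at least $t-2+\varepsilon+(a_{x'}-3)$.

That suffices if $\varepsilon\ge1$. If $\varepsilon=0$, then $t\ge p^2$, and the fibre at $(x_0+x)/2$ has at most $(t+3)/2$ elements. Hence we can choose $a_{x'}\ge4$.

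*(E1).* One summand from every fibre gives a good pattern with sum zero. For $g\ne0$, choose $x$ maximizing $\Delta=a_{x+g}-a_x$, and move the summand at $x$ to $x+g$. This pattern is simple and has height $t-3+\varepsilon+\Delta$. We have $\Delta\ge1$ unless all fibres are equal, in which case $\Delta=0$ and $p\mid m$.

Since $\varepsilon\ge1+\delta$, the height is at least $t-1$, except possibly when $\delta=-1$ and $\varepsilon+\Delta=1$. In that case the height is $t-2$ and $p^2\mid t$. As $\Delta\le1$, every fibre size is within $(p-1)/2$ of $m/p$.

If the pattern is not good, equality holds in Lemma 2.2. Translates into $K_0$ of two fibres with $k_x=1$ then satisfy the hypotheses of Lemma 2.3, by (†). Thus $K_0$ is cyclic, contrary to $\delta=-1$. ∎

The first part of the next proof adapts the three-fibre argument of [11, Lemma 4.6] to rows.

**Proposition 5.3.** *If $p=3$ and $n=N/3$ is composite, then $\Sigma_k(A)=G$.*

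*Proof.* By fixing some elements as chosen or unchosen, and complementing if necessary, we may assume $m=n+2$ and $4\le k\le l$. Take fibres over $Q=G/H$, where $|H|=3$.

Suppose first that $y_2\ge3$. Since $k\le y_0+y_2/2$, we can write $k=j_0+j_1+j_2$ with
$$0<j_0<y_0,\qquad 0<j_1<j_2\le\max\{2,y_2-2\}.$$
Every pattern from $S=\sum_i\Sigma_{j_i}(Y_i)$ splits a full fibre. Suppose that $S\ne Q$. Let its stabilizer have order $e$ and index $d$, and let $Y_i$ meet $b_i$ cosets.

Lemma 2.2 and $m=ed+2$ force $b_0+b_1+b_2=d+1$ and $W_i=b_i-1$. The rows therefore omit only $e-2$ elements in total from the cosets they meet. Each has at least two elements in each such coset. If $b_2\ge2$, then (2.2), applied with $j=\min\{j_2,y_2-j_2\}\ge2$, gives $W_2\ge b_2$. So $b_2=1$ and $b_0\ge(d+1)/2$.

Pass to the preimage $K$ of the stabilizer, which has order $3e$. One of its fibres has at least $2e+2$ elements. Reserve two pairs there, making all patterns good by (G3). The remainder splits into two multisets, each supported on $b_0>d/2$ points of $G/K$. Choosing some but not all terms of each covers $G/K$, by (2.3).

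Next let $y_2\in\{1,2\}$, and reserve a pair in a full fibre. If $y_0\ge(n+3)/2$, apply Lemma 3.3. Otherwise $y_0=(n+1)/2$, so $|\Sigma_2(Y_0)|\ge n-2$ by (2.4). The other $(n-1)/2$ terms have at least three distinct values. By (2.3), choosing $k-3$ of them completes the covering.

Finally let $y_2=0$. If $y_1\ge4$, apply Lemma 2.4(b). Otherwise reserve two pairs. The remaining support has at least $n-3\ge(n+3)/2$ elements, and Lemma 3.3 applies. ∎

## 6. Lengths below the least prime

Let $k<p$. Fix a subgroup $H$ of order $p$, and take fibres over $Q=G/H$. Put $n=|Q|$, $v=\tau_p$ and $\rho=r_p+1$. Then
$$p-1=k(v-1)+\rho,\qquad \rho\ne k-1,\qquad m\ge vn+\rho,\qquad kl\ge pn-1. \tag{6.1}$$
Also $n\ge p$, and $n\ge p^2$ if $n$ is composite. By (G1), we need patterns of height at least $p-1$.

**Proposition 6.1.** *If $y_0\ge(n+3)/2$, then $\Sigma_k(A)=G$.*

*Proof.* Reserve pairs successively, each in a currently largest fibre. After $s$ steps put $k'=k-s$, $m'=m-2s$ and $u=\lceil m'/n\rceil$. Let $a$ be the largest remaining multiplicity and $\eta$ the height still needed. Stop when $\eta\le0$, $k'=2$ or $a=u$. Each step lowers $\eta$ by at least $u$.

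Put
$$\eta^*=\eta-(u-2)k',\quad m^*=m'-(u-2)n,\quad l^*=m^*-k',\quad\sigma=k'-\eta^*.$$
Throughout the process,
$$\sigma\ge0,\qquad m^*\ge n+\eta^*,\qquad k'l^*\ge n(\eta^*+1)-1+s. \tag{6.2}$$
These hold initially by (6.1). The last is equivalent to $k'(m'-k')\ge n(\eta+1)-1+s$, whose left side falls by $m'-1<un$ at each step.

A step leaving $u$ unchanged lowers $m^*$ by two and $\eta^*$ by at least two, so it raises $\sigma$. A step lowering $u$ starts from $m^*=n+i$ with $i\in\{1,2\}$, and ends with $m^*=2n+i-2$ and $\sigma\ge2-i$. This proves (6.2), and also the following two facts.

- If $u$ has decreased, then $m^*\ge2n-2\sigma$.
- If $u$ has not decreased and $\sigma\le1$, then $\rho=k$, $u=v+1$ and $s=\sigma$. Here we use that the initial value $(u-1)k-(p-1)$ of $\sigma$ cannot be $1$.

While $\eta\ge1$ we have $u\ge2$, so no step reduces the support. If we stop with $\eta\le0$, Lemma 3.3 finishes the proof. Assume $\eta\ge1$.

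*Stopping with $k'=2$.* By (6.2), $2m'\ge n(\eta+1)+3$. So Lemma 2.4(a) finishes the proof unless $a\ge\eta+2$ and $2m'\le na+1$. Assume both.

The $k-2$ steps give $(k-2)(a-1)\le p-2$. Hence $p\ge2k-1$, $v\ge2$, and
$$\rho\ge(k-2)(a-2v+1)+(k-4)(v-1)+1.$$
We also have $2m'\ge2vn+2\rho-4k+8$. There are three possibilities.

- If $a\le2v-2$, this exceeds $na+1$.
- If $a=2v-1$, then $\rho\ge k-3$, with $\rho=k-2$ when $p=2k-1$. So $n+2\rho\ge4k-6$, and $2m'\ge na+2$.
- If $a\ge2v$, then $a=2v$, $\rho=k$ and $k\le5$. Now (6.1) gives $m\ge vn+k+2$, and again $2m'\ge na+2$.

Each is a contradiction.

*Stopping with $a=u$ and $k'\ge3$.* Delete $u-2$ rows, and discard terms until $m^*$ remain. We need height $\eta^*$ in a multiset with two rows, now denoted by $Y_0,Y_1$. We have $y_1\ge m^*-n\ge\eta^*$.

Suppose that $\sigma=0$. Either $Y_1=Q$, or $s=0$, $\rho=k$ and $y_1\ge m-vn$. In both cases $\Sigma_{k'}(Y_1)=Q$, by (2.3) or Lemma 3.2(b). These patterns have height $k'$.

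Suppose that $\sigma=1$. Then $s\ge1$ and $l^*\ge n\ge k'+2$. For composite $n$, the two facts above and (6.1) give $l^*\ge n+k'-1$. Reserve $k'-2$ pairs and apply Lemma 2.4(a) with required height one.

For prime $n$, choose distinct summands, $k'-1$ from $Y_1$ and one from $Y_0$. If $y_0>y_1$, Theorem 2.1(b) applies because
$$(k'-1)(y_1-k'+1)+y_0-k'\ge l^*-1.$$
If $y_0=y_1$, it applies because $k'(l^*-k')/2\ge l^*-1$, unless $l^*=k'+2$. That equality forces $n=p=k+1$, $s=1$, $u=2$ and $\eta=k-2$. The single step was then made in a fibre of size three, contradicting $y_0=y_1$.

Suppose finally that $\sigma\ge2$. If $\eta^*\le0$, apply Lemma 2.4(b). Otherwise $k'\le n-2$, since $k'=n-1$ would give $s=0$ and $k\mid\eta^*$. Hence $l^*\ge\eta^*+2$, and Lemma 2.4(b) applies unless $y_1\le\eta^*+1$.

For composite $n$, reserve $\eta^*$ pairs. The remaining support has at least $n-1-\eta^*$ elements, so Lemma 3.3 applies.

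Let $n$ be prime. If $y_1=\eta^*$, then $m^*=n+\eta^*$. Reserve all the pairs and apply Theorem 2.1(b), using
$$(k'-\eta^*)(l^*-\eta^*)=k'l^*-n\eta^*\ge n-1.$$
If $y_1=\eta^*+1$, put $\alpha=k'-y_1$ and $\beta=l^*-y_1$. By complementation assume $1\le\alpha\le\beta$. Choose distinct summands, $\eta^*$ from $Y_1$ and the rest from $Y_0$. Theorem 2.1(b) applies with $\sum\lambda_i=\eta^*+(\alpha+1)\beta$, while $n-1\le\eta^*+\alpha+\beta+1$.

This suffices unless $\alpha=\beta=1$ and $n=\eta^*+4$. Then (6.2) gives $\eta^*+s\le1$, so $k=3$, which is excluded. ∎

**Proposition 6.2.** *If $y_0\le(n+1)/2$ and $k\le p-2$, then $\Sigma_k(A)=G$.*

*Proof.* By Propositions 4.2 and 4.3, we may assume that $H$ is sparse. Delete at most two elements so that all fibres have size at most $(p-1)/2$, and then delete $v\ge2$ rows. The remainder $M$ has multiplicities at most $c=(p-1)/2-v\ge1$, and
$$|M|\ge m-2-v(n+1)/2. \tag{6.3}$$
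All its patterns of length $k$ give good patterns in $A$.

We claim that $|M|\ge\tau ec+r+1$ whenever $n=ed$ and $d>1$, where $\tau=\tau_d$ and $r=r_d$. If $e>1$, then (6.1), (6.3) and Lemma 3.2 give $2|M|\ge\tau pe+r-v-2$. This suffices because $e\ge k+2$.

If $e=1$, put $\bar r=k-1-r$ and $\bar\rho=k-\rho$. Then $n=k\tau+1-\bar r$, $p=kv+1-\bar\rho$ and $\tau\ge v$. By (6.3), it is enough to prove
$$l\ge k\tau v-\tfrac12(v\bar r+\tau\bar\rho)-\bar r.$$
If $\tau\bar\rho\le v\bar r$, this follows from $l\ge\tau p-\bar r$, given by Lemma 3.2. Otherwise $(v-2)\bar r\le(\tau-2)\bar\rho$, and it follows from $l\ge vn-\bar\rho$. The claim is proved.

By (2.1) and Lemma 2.2, $\Sigma_k(M)=Q$ unless $c<k$ and $|M|\le n+k-2$. If $v\ge3$, then $n\ge2k+3$, and (6.3) excludes this. So assume $v=2$ and $|M|\le n+k-2$.

*Prime $n$.* Return to the original fibres, and let $a$ be their largest size. If $a\le\rho+2$, deleting two rows leaves at least $n+\rho-1$ terms, with multiplicities at most $\rho$. Theorem 2.1(c) applies.

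Otherwise delete one row and reserve a pair in the largest fibre. This secures height $k+\rho$. At least $(3n-3)/2$ terms remain, with multiplicities at most $(p-3)/2\le k-1$. Again Theorem 2.1(c) applies.

*Composite $n$ and $k\le7$.* Put $b=\alpha_k(n)n$. Then $T_k(Q)\le b+k-1$, and $m>pb$ by Lemma 3.2. By (6.3), the support of $M$ has size at least
$$\frac{pb-4}{p-5}=b+\frac{5b-4}{p-5}>b+k-1,$$
since $5b\ge5(p^2-1)/k\ge(k-1)(p-1)$. As $b\ge k$, induction gives $\Sigma_k(M)=Q$.

*Composite $n$ and $k\ge8$.* The bound on $|M|$ gives $y_1\ge(n+1)/2-k$. In the original multiset, delete one row and reserve $\lceil\rho/2\rceil$ pairs, each in a fibre of current size at least three. This is possible because more than $n+1$ terms always remain.

We have secured height $k+\rho$. The support is still $Y_1$, and at least four summands remain. Fix all but four of them in $Y_1$. The rest of $Y_1$ has at least $(n+1)/2-2k+5>3n/11+4$ elements. Since $p\ge11$, this exceeds $T_4(Q)$, and induction completes the covering. ∎

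**Proposition 6.3.** *If $y_0\le(n+1)/2$ and $k=p-1$, then $\Sigma_k(A)=G$.*

*Proof.* Put $b=l-n$, so that $kb\ge n-1$. By Proposition 4.2, we may assume that every subgroup strictly containing $H$ is sparse.

*Some fibre is full.* Put $M(x)=\min\{a_x,k-1\}$. All patterns from $Y_k+\Sigma_{k-1}(M)$ are good. If this sumset is proper, Lemmas 4.1 and 2.2 give $m-y_{k-1}-k\le n-2$, that is, $y_{k-1}\ge b+2$.

Fix $g\in Q$, and let $B$ be $Y_{k-1}$ with the solution of $kx=g$ removed. Whenever $n=ed$ and $d>1$, we have $b\ge e\tau_d$. For $e=1$ or $r_d=k-1$, this follows from $kb\ge n-1$. Otherwise $k\tau_d>d$ and $e>k$, and it follows from $m>\tau_dpe$.

Since $|B|>b$, Kneser's theorem shows that $g$ is a sum of $k$ elements of $B$, with repetition allowed. They are not all equal. So every fibre used is split, and the height is at least $k$.

*$H$ is dense and no fibre is full.* Lemma 4.4 applies, since $m\ge n+k+1$.

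*$H$ is sparse.* Order the sizes as $a_1\ge a_2\ge\cdots$. Then $a_1\le k/2+2$ and $a_2\le k/2$. Let $s$ be least with $\sum_{i\le s}(a_i-1)\ge k$. Since $m-2y_0\ge k$, we have $a_s\ge3$ and $2\le s\le k/2$.

Reserve a pair in each of these $s$ fibres. The remainder $M$ has largest multiplicity $c=\max\{a_1-2,a_{s+1}\}\le k/2$. It suffices to prove $\Sigma_{k-s}(M)=Q$.

For composite $n$, we have $\omega_{k-s}(M,0)=l-s\ge n$. For a subgroup of order $e>1$ and index $d>1$, Lemma 3.2 gives $|M|\ge\tau_dke+r_d+1$. Then $\omega_{k/2}\ge d-1$ by (2.1), and (2.2) and Lemma 2.2 finish the proof.

For prime $n$, by Theorem 2.1(c) it suffices to show $2s+c\le k+b+1$. We use $\sum_{i<s}(a_i-1)\le k-1$.

- If $c=a_1-2$, this gives $2s+c\le k+2$.
- If $c=a_{s+1}\ge4$, it gives $2s+c\le k+4-(s-2)(c-3)$. This suffices unless $s=2$ or $(s,c)=(3,4)$, and then $2s+c\le2c+2\le k+2$.
- If $c=a_{s+1}\le3$, failure requires $c=3$, $s=k/2$ and $b=1$. Then $n=p$ and $y_0\le s+1$, so $2k+2=m\le(k-1)+(s-1)+k/2+3=2k+1$, a contradiction. ∎

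*Proof of Theorem 1.1.* Proposition 3.1 proves necessity. A least counterexample to sufficiency is excluded by Propositions 5.2 and 5.3 if $k\ge p$, and by Propositions 6.1–6.3 if $k<p$. ∎

*Proof of Corollary 1.2.* Put $m=|A|$, and by complementation assume $k\le l$. By (3.2), we need only consider the first term of $T_k(G)$ and the prime terms with $h=N/q\ge k$.

(a) Each such prime term is at most $N/3+1$. This follows from $\tau_q+1\le q/3$, except when $(q,\tau_q,r_q)$ is $(3,1,1)$, $(5,1,3)$, $(7,2,0)$, $(7,2,1)$ or $(11,3,1)$, where it is immediate.

If $\delta\le0$, failure requires $4(m-4)\le N-2\le3m-6$. Hence $(N,m)$ is $(19,8)$ or $(23,9)$. If $\delta=1$, it requires $N\ge p^2$ and $N/3+1<m\le N/p+p$, so $(N,m,k)=(25,10,5)$. In all these cases $m=T_k(G)$, so the exceptions occur.

(b) The assertion is empty for prime $N$. Otherwise (5.1) gives $kl\ge N-1$. Indeed, $(k-p)(l-p)\ge p-1$ unless $p=3$ and $m=8$, and then $\varepsilon\ge1$ by parity. Also $q-p\tau_q\ge\max\{0,r_q+2-p\}$ and $h\ge p$, so every prime term is at most $N/p+p-2$.

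(c) Every term of $T_k(G)$ is at most $\alpha_k(N)N+k$. ∎

## 7. Application to MDS elliptic codes

*Proof of Theorem 1.3.* Let $A\subseteq G$ have $n$ elements, and let $D$ be a rational divisor of degree $k$ with support disjoint from $A$. Let $g\in G$ correspond to the class of $D-k(O)$, where $O$ is the identity. The associated evaluation code is MDS exactly when $g\notin\Sigma_k(A)$ [11, Lemma 7.1].

Every $g$ arises in this way, by replacing $(k-1)(O)+(g)$ with an equivalent divisor avoiding $A$, as in [11, Remark 7.2]. So an $[n,k]$ MDS code exists exactly when some $n$-element set has $\Sigma_k(A)\ne G$. Theorem 1.1 and complementation finish the proof. ∎
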